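\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bh}{{\bf h}}
\newcommand{\bj}{{\bf j}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the $L^p$ bounds for smooth and singular maximal averages over 2D hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Greenblatt on local maximal averages over the graph of a function $s(x,y)$, with a density that is $C^1$ or has a point singularity of order $\beta<2$. The theorem gives $L^p$ boundedness for $p>\max(2,1/g)$, where $g$ is the growth index of the weighted sublevel sets of $s$, as long as the Hessian determinant of $s$ does not vanish to infinite order. We factor a single function, $s_{yy}$, into Puiseux roots and cut the surface into dyadic strips along them. All strips obey the same two estimates, one for the mass and one for the Fourier transform, and the latter needs only the one-dimensional Van der Corput lemma. The argument also yields the Sobolev estimates for the associated Radon transforms. The sharpness statements and the extension from real analytic to smooth surfaces are proved in full.
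\end{abstract}

\section{Background and Theorem Statements}

\subsection{Maximal averaging operators}

Let $X_0=(x_0,y_0,z_0)$ be a point of a real analytic surface $S\subset\R^3$. After a rotation, the part of $S$ near $X_0$ consists of the points $X_0+(\bx,s(\bx))$, where $\bx=(x,y)$ is small, $s(0)=0$, and $\nabla s(0)=0$. We assume $s\not\equiv0$. We write $m\ge2$ for the order of the zero of $s$ at the origin and $H$ for the Hessian determinant of $s$.

Fix $0\le\beta<2$. By a {\it density} we mean a real function $\phi$, supported near the origin of $\R^2$ and $C^1$ away from it, such that
\[
|\phi(\bx)|\le C|\bx|^{-\beta},\qquad |\nabla\phi(\bx)|\le C|\bx|^{-\beta-1}. \tag{1.1}
\]
A density determines a measure $\sigma$ on $S$ by $\int f\,d\sigma=\int f(X_0+(\bx,s(\bx)))\phi(\bx)\,d\bx$. The maximal average and the Radon transform of $f$ are
\[
Mf(X)=\sup_{t>0}\bigg|\int f(X-tX')\,d\sigma(X')\bigg|,\qquad Rf=f*\sigma. \tag{1.2}
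\]

Let $d\mu=|\bx|^{-\beta}d\bx$. As in [G2], the index $g>0$ is the exponent for which, for all small $r_0$ and some $d\in\{0,1\}$,
\[
\mu\{\bx:|\bx|<r_0,\ |s(\bx)|<\epsilon\}\sim\epsilon^g|\ln\epsilon|^d\qquad(\epsilon\to0). \tag{1.3}
\]
Its existence is classical; see Chapter 7 of [AGuV]. Our upper bounds use only the consequence that, for each $0<\kappa<g$,
\[
\mu\{\bx:|\bx|<r_0,\ |s(\bx)|<\epsilon\}\le C_\kappa\epsilon^\kappa\qquad(\epsilon>0). \tag{1.4}
\]
Since $|s(\bx)|\le C|\bx|^m$, this set contains a disk of radius $c\epsilon^{1/m}$ about the origin when $\epsilon$ is small. Hence
\[
g\le\frac{2-\beta}{m}. \tag{1.5}
\]
Put $p_0=\max(2,1/g)$. The main theorem of [G2] is the following.

\begin{theorem}
\

\noindent{\bf a)} If $H\not\equiv0$, the origin has a neighborhood $N$ such that $M$ is bounded on $L^p(\R^3)$ for every density supported in $N$ and every $p>p_0$.

\noindent{\bf b)} If the tangent plane of $S$ at $X_0$ misses the origin and $|\phi(\bx)|\ge c|\bx|^{-\beta}$ near $\bx=0$ for some $c>0$, then $M$ is unbounded on $L^p(\R^3)$ for $1\le p\le1/g$.
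\end{theorem}

\subsection{Sobolev estimates for Radon transforms}

The companion theorem of [G2] has no condition on $H$.

\begin{theorem}
The origin has a neighborhood $N$ such that the following hold for every density supported in $N$ and every $1<p<\infty$.

\noindent{\bf a)} $R$ maps $L^p$ boundedly to $L^p_\alpha$ whenever $0<\alpha<\min(1/p,\,1-1/p,\,g)$.

\noindent{\bf b)} If $g<1$ and $|\phi(\bx)|\ge c|\bx|^{-\beta}$ near $\bx=0$ for some $c>0$, then $R$ does not map $L^p$ boundedly to $L^p_\alpha$ for any $\alpha>g$.
\end{theorem}

We prove both theorems in sections 2--4. Section 5 proves their smooth versions, for which [G2] gives a detailed sketch.

\subsection{Some history}

The subject begins with the maximal theorems of Stein [S1] for spheres and Bourgain [B] for circles. Sogge and Stein [SoS] obtained bounds for large $p$ when the Gaussian curvature vanishes to finite order. Iosevich and Sawyer [IoSa] connected the range of $p$ with the integrability of negative powers of the distance to a tangent plane. For smooth densities in $\R^3$, the sharp range for $p>2$ was found by Ikromov, Kempe, and M\"uller [IKeM] through a long analysis in adapted coordinates. Their theorem includes the surfaces excluded by the Hessian condition, and, as noted in [BuLMW], their upper bounds do not need transversality. Greenblatt recovered much of this theorem by damping methods in [G1], and then treated singular densities in [G2]. His recent paper [G3] allows more general weights, with Sobolev smoothing of order up to $1/3$.

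The shortest earlier proof of Theorem 1.1 that we know of is the one in [G2]. It applies a resolution of singularities theorem to $s$, and on some of the resulting wedges a second one to $s$, $s_y$, and $s_{yy}$ together. It builds an analytic family of damped operators from Newton polygons, and it estimates their Fourier transforms in five cases, using a two-dimensional Van der Corput lemma among other tools. Here the two resolutions are replaced by one application of Puiseux's theorem, and the five cases by a single estimate, Lemma 4.1. There are no Newton polygons, adapted coordinates, or damping factors, and no lemma of [G2] is used.

Several ideas are borrowed. Dyadic decomposition around the Puiseux roots of a derivative of the phase comes from Phong and Stein [PS], and its use for smooth phases from Rychkov [Ry]. A geometric mean of two scales already appears in the damping function for the hardest case of [G2]. Our point is that one such mean, the number $\tau$ in (2.4), works on every piece of the surface. Interpolating piece by piece is standard, and is done in [IKeM] and [G3]. Splitting according to the size of $H$ follows [SoS] and [G2]. Oh [O] also improves a borderline estimate by interpolating with a gain at a large exponent, which he obtains by decoupling. The examples for Theorem 1.1b) are variants of those in [IoSa] and [G2].

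\section{The factorization theorem and some consequences}

Implied constants never depend on the dyadic scales $\rho,r,\lambda$ or on the frequency $\xi$. We use the Weierstrass preparation theorem and Puiseux's theorem in the following combined form; see Chapter 1 of [Ca].

\begin{theorem}
Let $G(x,y)$ be a convergent power series with a zero of order $\ell\ge0$ at the origin and with $\partial_y^\ell G(0)\ne0$. Then for small $x\ge0$ and small $y$,
\[
G(x,y)=U(x,y)\prod_{j=1}^{\ell}(y-\zeta_j(x)). \tag{2.1}
\]
Here $U$ is a convergent power series with $U(0)\neq0$, and the $\zeta_j(x)=O(x)$ are convergent complex power series in $x^{1/n}$ for some integer $n\geq1$. The same holds with formal series in place of convergent ones.
\end{theorem}

The roots are $O(x)$ because on a curve $y=\zeta(x)$ of order less than $1$, the term $y^\ell$ dominates all other terms of $G$.

A nonzero series $P$ in $x^{1/n}$ has a leading term $cx^e$ and may be differentiated termwise. So for small $\rho$ and $\rho\le x\le2\rho$,
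\[
|P(x)|\sim|P(\rho)|,\qquad |P^{(j)}(x)|\lesssim\rho^{-j}|P(\rho)|\quad(j=1,2). \tag{2.2}
\]
The bound for $P'$ is two-sided if $e\ne0$, and the bound for $P''$ is two-sided if $e\ne0,1$. These facts also hold for a quotient of such series.

\medskip
\noindent{\bf Cells.} Rotate the $xy$ plane so that $\partial_x^ms(0)$ and $\partial_y^ms(0)$ are both nonzero. A smooth partition of unity, homogeneous of degree zero, splits $\phi$ into four densities supported in the sectors $|y|\le\pm2x$ and $|x|\le\pm2y$. By symmetry we consider only $|y|\le2x$.

Apply Theorem 2.1 to $G=s_{yy}$, with $\ell=m-2$. For small $x>0$, the distinct curves among $y={\rm Re}\,\zeta_j(x)$ and $y=\pm3x$ do not meet. Assign each point of the sector to the curve that is vertically nearest to it. Up to a null set, the sector is then covered by finitely many disjoint {\it cells}
\[
0<\pm(y-\gamma(x))<w(x),
\]
where $\gamma$ is one of the curves and $2w$ is the gap between $\gamma$ and an adjacent curve. For small $x$ the function $w$ is increasing, $w=O(x)$, and $\gamma'=O(1)$. Reflecting in $y$ if necessary, we take the plus sign. We put $u=y-\gamma(x)$ and
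\[
F(x,u)=s(x,\gamma(x)+u),\qquad A(x)=F(x,0),\qquad B(x)=F_u(x,0).
\]
Both $A=O(x^m)$ and $B=O(x^{m-1})$ are series in $x^{1/n}$.

\medskip
\noindent{\bf Pieces.} For $\rho$ and $r$ powers of $2$, let
\[
Q=\{(x,u):\rho\le x<2\rho,\ r\le u<2r,\ u<w(x)\}.
\]
We consider only nonempty $Q$, so $r\lesssim\rho$. Since $w$ is increasing, the horizontal and vertical slices of $Q$ are intervals. Let $\Pi(r)=\prod_j(r+|\gamma(\rho)-\zeta_j(\rho)|)$, and define
\[
T_2=r^2\Pi(r),\qquad T_1=T_2+r|B(\rho)|,\qquad T_0=T_1+|A(\rho)|. \tag{2.3}
\]
Thus $T_j$ measures the terms of $F$ of degree at least $j$ in $u$, and $r^m\le T_2\le T_1\le T_0\lesssim\rho^m$. The two numbers attached to $Q$ in our estimates are
\[
V=\rho^{1-\beta}r,\qquad \tau=(T_0T_1)^{1/2}. \tag{2.4}
\]
The part $\sigma_Q$ of $\sigma$ lying over $Q$ has total mass $O(V)$.

\begin{lemma}
On $Q$ one has
\[
|F_{uu}|\gtrsim T_2/r^2,\qquad F_u=B(x)+O(T_2/r),\qquad F_{xx}=A''(x)+O(T_1/\rho^2). \tag{2.5}
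\]
If $K\ge1$ and $Kr\lesssim\rho$, then $|F|\lesssim|A(\rho)|+K^mT_1$ for $\rho\le x\le2\rho$ and $|u|\le Kr$.
\end{lemma}

\noindent{\bf Proof.} We have $F_{uu}=U(x,\gamma+u)\prod_j(u+\gamma-\zeta_j)$. On the cell $\gamma$ is the nearest curve, so $|u+\gamma-\zeta_j|\ge u$. The triangle inequality then gives $3|u+\gamma-\zeta_j|\ge u+|\gamma-\zeta_j|$, and the first estimate follows from (2.2).

By (2.2) and the product rule,
\[
|\partial_x^jF_{uu}|\lesssim\rho^{-j}\Pi(Kr)\le\rho^{-j}K^{m-2}T_2/r^2\qquad(j=0,1,2)
\]
for $\rho\le x\le2\rho$ and $|u|\le2Kr$. The remaining estimates follow by inserting this and (2.2) into Taylor's formula
\[
F(x,u)=A(x)+B(x)u+\int_0^u(u-v)F_{uu}(x,v)\,dv,
\]
with $K=1$ in the case of (2.5). \qed

\medskip
The next lemma is where the index $g$ enters. We apply (1.4) to a wider strip than $Q$, on which $s$ is still $O(T_0)$.

\begin{lemma}
If $0<\kappa<g$, then $V\lesssim\tau^\kappa$. Consequently $\sum_QV\tau^{-1/p}<\infty$ for $p>1/g$.
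\end{lemma}

\noindent{\bf Proof.} Take $K=(T_0/T_1)^{1/m}\geq 1$. Then $Kr\le T_0^{1/m}\lesssim\rho$. The strip $\rho\le x\le2\rho$, $|u|\le Kr$ has $\mu$-measure $\sim KV$, and $|s|\lesssim T_0$ on it by Lemma 2.2. So (1.4) gives $KV\lesssim T_0^\kappa$. By (1.5) we have $1/m\ge\kappa/2$, and therefore
\[
V\lesssim T_0^\kappa(T_1/T_0)^{1/m}\le T_0^\kappa(T_1/T_0)^{\kappa/2}=\tau^\kappa.
\]
Now choose $1/p<\kappa<g$ and put $\theta=1-1/(p\kappa)>0$. Then
\[
\sum_QV\tau^{-1/p}\lesssim\sum_{\rho\le1}\ \sum_{r\lesssim\rho}(\rho^{1-\beta}r)^\theta\lesssim\sum_{\rho\le1}\rho^{(2-\beta)\theta}<\infty. \tag*{\qed}
\]

\section{Preliminary lemmas and an overview of the proofs}

\subsection{Preliminary lemmas}

We need Van der Corput's lemma (Chapter VIII of [S2]) and its sublevel set version [C].

\begin{lemma}
Let $\Phi$ be a smooth real function on an interval $I$, with $|\Phi^{(k)}|\ge\Lambda>0$ for some $k\ge1$.

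\noindent{\bf a)} If $k=2$, or if $k=1$ and $\Phi'$ is monotone, then for $a\in C^1(I)$,
\[
\bigg|\int_Ie^{i\Phi}a\bigg|\le C\Lambda^{-1/k}\bigg(\sup_I|a|+\int_I|a'|\bigg).
\]
\noindent{\bf b)} The subset of $I$ where $|\Phi|\le\epsilon$ has measure at most $C_k(\epsilon/\Lambda)^{1/k}$.
\end{lemma}

Fix $\psi\in C_c^\infty(\R^3\setminus\{0\})$. For a finite measure $\nu$ and $\lambda\ge1$, let $\|\nu\|_{p,\lambda}$ denote the $L^p$ operator norm of the Fourier multiplier $\psi(\xi/\lambda)\widehat\nu(\xi)$.

\begin{lemma}
If $\nu$ has total mass at most $V$ and $|\widehat\nu|\le W$ on the support of $\psi(\cdot/\lambda)$, then $\|\nu\|_{p,\lambda}\lesssim V^{1-2/p}W^{2/p}$ for $2\le p\le\infty$.
\end{lemma}

\noindent{\bf Proof.} Use Plancherel's theorem for $p=2$, Young's inequality for $p=\infty$, and the Riesz--Thorin theorem in between. \qed

\subsection{Overview of the proofs of Theorems 1.1 and 1.2}

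Both theorems follow by standard arguments from estimates at a single frequency scale.

\begin{theorem}
The origin has a neighborhood $N$ such that the following hold for every density supported in $N$, every $\psi$ as above, and every $p_0<p<\infty$.

\noindent{\bf a)} $\|\sigma\|_{p,\lambda}\lesssim\lambda^{-1/p}$.

\noindent{\bf b)} If $H\not\equiv0$, then $\|\sigma\|_{p,\lambda}\lesssim\lambda^{-1/p-\epsilon}$ for some $\epsilon>0$.
\end{theorem}

The main step is the bound $|\widehat{\sigma_Q}(\xi)|\lesssim V(|\xi|\tau)^{-1/2}$ for nearly vertical $\xi$. Together with Lemmas 3.2 and 2.3, it gives part a). For part b) it is then enough to gain a power of $\lambda$ at large exponents, and a crude argument does this.

To see the role of $\tau$, take $\beta=0$ and $s=(y-x^2)^m+x^k$, with $m\le k$ both even and $m\geq 4$. Along $\gamma=x^2$ we have $T_1=r^m$ and $T_0=r^m+\rho^k$. Oscillation in $u$ alone gives the Fourier bound with $T_1$ in place of $\tau$, and the resulting sum converges only for $p>m$. Oscillation in $x$ would give $T_0$, except that the second $x$ derivative of the phase may vanish. We use $u$ on a short interval around that zero and $x$ elsewhere. Balancing the two contributions produces $\tau$, which is enough to reach $p>1/g=mk/(m+k)$.

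\section{The proofs of Theorems 1.1 and 1.2}

\subsection{The proof of Theorem 3.3}

The norms $\|\sigma\|_{p,\lambda}$ are translation invariant, so here we take $X_0=0$. For each cell with $A\not\equiv0$, put $q=\gamma''/A''$. As $x\to0$, either $q$ is bounded or it has a leading term $cx^{-e}$ with $e>0$. Choose $0<c_0<1$ so that $c_0|q|\le1/2$ near $0$ for each of the finitely many bounded $q$, and let
\[
\Gamma=\{\xi:|(\xi_1,\xi_2)|\le c_0|\xi_3|\}.
\]
We take $N$ small enough for the statements of section 2 to apply, and so that $|\nabla s|\le c_0/4$ on $N$. By a partition of unity, we may assume that $\psi$ is supported either in $\Gamma$ or in the set $|(\xi_1,\xi_2)|\ge c_0|\xi_3|/2$.

\subsubsection{Frequencies away from the vertical}

In the second case the phase $\xi\cdot(\bx,s(\bx))$ has gradient of size $\sim\lambda$ and second derivatives $O(\lambda)$. Split $\phi$ smoothly into parts supported where $|\bx|\sim\rho$, with $\rho$ dyadic. Each part has mass $O(\rho^{2-\beta})$. One integration by parts bounds its Fourier transform by $O(\rho^{2-\beta}(\lambda\rho)^{-1})$. Since $2/p<2g\le2-\beta$ by (1.5), Lemma 3.2 gives
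\[
\|\sigma\|_{p,\lambda}\lesssim\sum_{\rho\le1}\rho^{2-\beta}(\lambda\rho)^{-2/p}\lesssim\lambda^{-2/p}.
\]
This proves both parts of the theorem for such $\psi$. From now on $\psi$ is supported in $\Gamma$.

\subsubsection{Fourier transform estimates for a single piece}

\begin{lemma}
For every piece $Q$ and every nonzero $\xi\in\Gamma$, one has $|\widehat{\sigma_Q}(\xi)|\lesssim V(|\xi|\tau)^{-1/2}$.
\end{lemma}

\noindent{\bf Proof.} Write $\xi=\xi_3(a,b,1)$, so that $|\xi_3|\sim|\xi|$ and $|b|\le c_0$. Then
\[
\widehat{\sigma_Q}(\xi)=\iint_Qe^{-i\xi_3\Phi}\,\phi(x,\gamma(x)+u)\,du\,dx,\qquad \Phi=ax+b(\gamma(x)+u)+F(x,u).
\]
By (1.1), the amplitude has supremum and total variation $O(\rho^{-\beta})$ on each horizontal or vertical slice of $Q$. Put $\eta=(T_1/T_0)^{1/2}\le1$, so that $\tau=\eta T_0=T_1/\eta$.

\medskip
\noindent{\it Integration in $x$.} We claim that there is an interval $I\subset[\rho,2\rho]$ of length $O(\eta\rho)$ such that
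\[
|\Phi_{xx}|\gtrsim\tau/\rho^2\quad\text{at all points of $Q$ with $x\notin I$}. \tag{4.1}
\]
Let $\eta_0<1/2$ be a small constant. If $\eta\ge\eta_0$, take $I=[\rho,2\rho]$. Otherwise $|A(\rho)|\sim T_0$. Since $A=O(x^2)$, (2.2) gives $|A''|\sim T_0/\rho^2$, and (2.5) gives
\[
\Phi_{xx}=A''(1+bq)+O(\eta^2T_0/\rho^2).
\]
So for $\eta_0$ small, (4.1) holds with $I=\{x\in[\rho,2\rho]:|1+bq(x)|<\eta\}$. If $q$ is bounded, $I$ is empty by the choice of $c_0$. If not, then $q$ is monotone, so $I$ is an interval. On it $|bq'|\sim|bq|/\rho\sim1/\rho$, so its length is $O(\eta\rho)$. This proves the claim.

For fixed $u$, the part of the slice outside $I$ consists of at most two intervals. Apply Lemma 3.1a) on each and integrate in $u$. The part of $Q$ with $x\notin I$ then contributes
\[
O\big(r\rho^{-\beta}(|\xi|\tau/\rho^2)^{-1/2}\big)=O\big(V(|\xi|\tau)^{-1/2}\big).
\]

\noindent{\it Integration in $u$.} Let $J(x)$ be the integral in $u$ for fixed $x$. We claim that
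\[
|J(x)|\lesssim\rho^{-\beta}r\,|\xi|^{-1/2}\big(T_2+r|b+B(x)|\big)^{-1/2}. \tag{4.2}
\]
If $r|b+B(x)|\le CT_2$, this follows from $|\Phi_{uu}|\gtrsim T_2/r^2$ and Lemma 3.1a). If $r|b+B(x)|>CT_2$ and $C$ is large, then by (2.5) the derivative $\Phi_u$ is monotone and $|\Phi_u|\ge|b+B(x)|/2$. Hence $|J(x)|\lesssim\rho^{-\beta}(|\xi||b+B(x)|)^{-1}$. The geometric mean of this bound and the trivial bound $\rho^{-\beta}r$ gives (4.2).

It remains to integrate (4.2) over $I$. We have
\[
\int_I\big(T_2+r|b+B(x)|\big)^{-1/2}dx\lesssim\rho\,(\eta/T_1)^{1/2}=\rho\,\tau^{-1/2}.
\]
Indeed, if $T_2\ge T_1/2$, the integral is $O(\eta\rho T_1^{-1/2})$. Otherwise $r|B(\rho)|\sim T_1$. Since $B(0)=0$, (2.2) then gives $r|B'|\sim T_1/\rho$, and the integral is $O((|I|\rho/T_1)^{1/2})$. Thus the part of $Q$ with $x\in I$ also contributes $O(V(|\xi|\tau)^{-1/2})$. \qed

\medskip
Lemmas 3.2 and 4.1 give $\|\sigma_Q\|_{p,\lambda}\lesssim V\tau^{-1/p}\lambda^{-1/p}$. Summing over $Q$ by Lemma 2.3, and then over the finitely many cells, proves Theorem 3.3a).

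\subsubsection{The gain from the Hessian}

Suppose $H\not\equiv0$. Let $\lambda$ be large and $\delta=\lambda^{-\epsilon_0}$, with $\epsilon_0>0$ chosen below. The constants $c,C>0$ in this subsection do not depend on $\epsilon_0$.

Take $0\le\chi\in C_c^\infty(\R^2)$ whose translates by $\mathbb Z^2$ sum to $1$. For $\bj\in\mathbb Z^2$ put $\bx_\bj=\delta^4\bj$ and $\chi_\bj(\bx)=\chi(\delta^{-4}\bx-\bj)$. Define
\[
\phi_1=\sum_{|\bx_\bj|\ge\delta,\ |H(\bx_\bj)|\ge\delta}\phi(\bx_\bj)\chi_\bj,
\]
and let $\sigma_1$ be the corresponding measure on $S$.

First we bound the mass of $\sigma-\sigma_1$. Everywhere $|\phi_1|\lesssim|\bx|^{-\beta}$. Where $|\bx|\ge2\delta$ and $|H|\ge2\delta$, no relevant term has been omitted from the sum, so $|\phi-\phi_1|\lesssim\delta^4\cdot\delta^{-3}$ by (1.1). The remaining set has area $O(\delta^c)$ if $N$ is small. This is clear if $H(0)\ne0$; otherwise apply Lemma 3.1b) in a direction in which some derivative of $H$ is nonzero at the origin. By H\"older's inequality the $\mu$-measure of that set is also $O(\delta^c)$, with a smaller $c$. Thus $\sigma-\sigma_1$ has mass $O(\delta^c)$.

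Next we bound $\widehat{\sigma_1}(\xi)$ for $\xi\in\Gamma$ with $|\xi|\sim\lambda$. For each $\bj$ in the sum,
\[
\bigg|\int e^{-i\xi\cdot(\bx,s(\bx))}\chi_\bj(\bx)\,d\bx\bigg|^2\le\int\bigg|\int e^{-i\xi_3(s(\bx+\bh)-s(\bx))}\chi_\bj(\bx+\bh)\chi_\bj(\bx)\,d\bx\bigg|\,d\bh.
\]
The Hessian matrix of $s$ at $\bx_\bj$ has least singular value $\gtrsim\delta$, and it varies by $O(\delta^4)$ on the support of $\chi_\bj$. So the function $(s(\bx+\bh)-s(\bx))/|\bh|$, whose $\bx$ derivatives are bounded, has gradient of size $\gtrsim\delta$ on the support of the integrand. Two integrations by parts bound the inner integral by a constant times
\[
\min\big(1,\delta^{-C}(\lambda|\bh|)^{-2}\big)\le\delta^{-C}(\lambda|\bh|)^{-3/2},
\]
which is locally integrable in $\bh$. There are $O(\delta^{-8})$ terms in $\phi_1$, with coefficients $O(\delta^{-2})$. Hence $|\widehat{\sigma_1}(\xi)|\lesssim\delta^{-C}\lambda^{-3/4}$ with a larger $C$. Fix $\epsilon_0$ so that this is at most $\lambda^{-2/3}$.

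By Lemma 3.2, for all sufficiently large finite $p_2$,
\[
\|\sigma\|_{p_2,\lambda}\lesssim\lambda^{-c\epsilon_0}+\lambda^{-4/(3p_2)}\lesssim\lambda^{-4/(3p_2)}.
\]
Given $p>p_0$, take $p_0<p_1<p<p_2$ and interpolate this bound with part a) at $p_1$. Since $4/3>1$, this proves Theorem 3.3b).

\subsection{The proof of Theorem 1.1}

\subsubsection{The proof of Theorem 1.1 a)}

Let $f$ be a Schwartz function and $p_0<p<\infty$; the case $p=\infty$ is trivial. Write $1=\psi_0(\xi)+\sum_{\lambda=2,4,\dots}\psi(\xi/\lambda)$ with $\psi_0\in C_c^\infty(\R^3)$. The part of $M$ coming from $\psi_0\widehat\sigma$ is dominated by the Hardy--Littlewood maximal operator.

Let $k_\lambda(\xi)=\psi(\xi/\lambda)\widehat\sigma(\xi)$ and $f_t=k_\lambda(tD)f$. We have
\[
\xi\cdot\nabla k_\lambda(\xi)=(\xi\cdot\nabla\psi)(\xi/\lambda)\,\widehat\sigma(\xi)-i\lambda\sum_{j=1}^3(\xi_j\psi)(\xi/\lambda)\,\widehat{X_j\sigma}(\xi),
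\]
where $X_1,X_2,X_3$ are the coordinate functions. Each measure $X_j\sigma$ comes from a density supported in $N$. So Theorem 3.3b) and scaling give
\[
\|f_t\|_p+\lambda^{-1}\|\partial_tf_t\|_p\lesssim\lambda^{-1/p-\epsilon}\|f\|_p\qquad(1\le t\le2).
\]
Since $\sup_{1\le t\le2}|f_t|^p\le|f_1|^p+p\int_1^2|f_t|^{p-1}|\partial_tf_t|\,dt$, H\"older's inequality yields
\[
\Big\|\sup_{1\le t\le2}|f_t|\Big\|_p\lesssim\lambda^{-\epsilon}\|f\|_p.
\]
By scaling, the same holds for $2^j\le t\le2^{j+1}$. In that range $f$ may be replaced by a smooth Littlewood--Paley projection $P_jf$ to frequencies $|\xi|\sim2^{-j}\lambda$. Therefore
\[
\Big\|\sup_{t>0}|f_t|\Big\|_p^p\lesssim\lambda^{-\epsilon p}\sum_{j\in\mathbb Z}\|P_jf\|_p^p\lesssim\lambda^{-\epsilon p}\|f\|_p^p,
\]
where the last step follows by interpolation between $p=2$ and $p=\infty$. Summing over $\lambda$ completes the proof.

\subsubsection{The proof of Theorem 1.1 b)}

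The hypothesis on the tangent plane says that $z_0\ne0$. A punctured disk is connected, so after a change of sign we may assume $\phi\ge c|\bx|^{-\beta}$ for $0<|\bx|<3\delta$, with $\delta$ small and fixed. The indicator functions below may equally well be replaced by smooth bumps.

For $1<p\le1/g$, let
\[
f(\bx,z)={\bf 1}_{\{|\bx|<2\delta\}}\sum_{j=1}^Lj^{-1}2^{j/p}\,{\bf 1}_{\{|z|\le2^{-j}\}}.
\]
Then $\|f\|_p^p\lesssim\sum_jj^{-p}$, uniformly in $L$. The points $X=tX_0+(\bh,0)$ with $1\le t\le2$ and $|\bh|<\delta$ form a set of positive measure. At such a point, the average with dilation $t$ involves only $|\bx|<3\delta$, so
\[
Mf(X)\gtrsim\sum_{j=1}^Lj^{-1}2^{j/p}\,\mu\{|\bx|<\delta/2,\ |s|<2^{-j-1}\}. \tag{4.3}
\]
By (1.3), the right side tends to infinity with $L$.

For $p=1$, let $f$ be the indicator of the ball of radius $\epsilon$ about the origin, so that $\|f\|_1\sim\epsilon^3$. Then $Mf\gtrsim\epsilon^2$ at the points $t(X_0+(\bx,s(\bx)))$ with $1\le t\le2$ and $|\bx|<\delta$. These form a fixed set, which has positive measure because $z_0\ne0$. Now let $\epsilon\to0$.

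\subsection{The proof of Theorem 1.2}

For part a), choose $p_1$ with $\alpha<1/p_1<\min(1/p,1-1/p,g)$. Then $p_1>p_0$, and $p$ lies between $p_1$ and its dual exponent. Theorem 3.3a), duality, and interpolation give $\|\sigma\|_{p,\lambda}\lesssim\lambda^{-1/p_1}$. So the part of $Rf$ at frequency $\lambda$ has $L^p_\alpha$ norm $O(\lambda^{\alpha-1/p_1}\|f\|_p)$. This is summable over dyadic $\lambda$, and the low frequency part is trivial.

For part b), suppose that $R$ is bounded from $L^p$ to $L^p_\alpha$. We may assume $g<\alpha<1$ and $X_0=0$. An $L^p$ multiplier is a bounded function, so $|\widehat\sigma(\xi)|\lesssim(1+|\xi|)^{-\alpha}$. This decay persists when $\sigma$ is multiplied by a smooth cutoff. We may therefore assume that $\phi\ge0$ and that $\phi\ge c|\bx|^{-\beta}$ for $|\bx|<r_0$. Then
\[
\mu\{|\bx|<r_0,\ |s|<\epsilon\}\lesssim\int e^{-s^2/\epsilon^2}\phi\,d\bx=C\epsilon\int_\R e^{-\epsilon^2\xi_3^2/4}\,\widehat\sigma(0,0,\xi_3)\,d\xi_3\lesssim\epsilon^\alpha,
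\]
which contradicts the definition of $g$.

\section{Generalizations to smooth surfaces}

Now let $s$ be smooth, with a zero of finite order $m\ge2$ at the origin. We call a function {\it flat} if it vanishes to infinite order at the origin. As in [G2], let $g$ be the supremum of the $\kappa$ for which (1.4) holds, where $r_0$ may depend on $\kappa$. Then (1.5) still holds, and $g>0$ by Lemma 3.1b) and H\"older's inequality.

\begin{theorem}
Theorems 1.1 and 1.2 hold for such $s$, with two changes in Theorem 1.1. In part a) one assumes that $H$ is not flat, and in part b) the range is $1\le p<1/g$.
\end{theorem}

\noindent{\bf Proof.} If $1<p<1/g$, the terms in (4.3) are unbounded, since otherwise (1.4) would hold for all $\kappa<1/p$. This gives the sharpness statement. Sections 4.1.1, 4.1.3, 4.2.1, and 4.3 apply as written. So it remains to prove Theorem 3.3a) for $\psi$ supported in $\Gamma$.

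\medskip
\noindent{\it The factorization.} Apply the formal version of Theorem 2.1 to the Taylor series of $s_{yy}$. By Borel's lemma we can realize $U$ as a smooth function, and ${\rm Re}\,\zeta_j$ and ${\rm Im}\,\zeta_j$ as smooth functions of $x^{1/n}$. We use the same function for equal series, and we realize the series $0$ and $\pm3x$ by themselves. Then (2.1) holds up to an error $E(x,y)$ that is smooth and flat as a function of $(x^{1/n},y)$.

A smooth function of $x^{1/n}$ that is not flat has a leading term and satisfies (2.2) and the remarks following it. This applies to $w$ and to each nonzero $\gamma-\zeta_j$, so the cells and pieces can be defined as before. If $A$ or $B$ is flat, we replace it by zero and regard the discarded function as another error. The dichotomy for $q$ in section 4.1 is unchanged.

Consider the errors $E(x,\gamma(x)+u)$ and the discarded functions, together with their first two $x$ derivatives, on the set $\rho\le x\le2\rho$, $|u|\le\rho^{1/2}$. They are all $O(\rho^L)$ for every $L$. Hence we can choose a power of two $\omega=\omega(\rho)>0$, with $\omega=O(\rho^L)$ for every $L$, such that they are all at most $\omega^{m+1}$ there.

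On a piece with $r\ge\omega$, the errors are at most $r^{m+1}$, whereas $\Pi(r)\ge r^{m-2}$ and $T_2\ge r^m$. So Lemma 2.2 holds for these pieces, and Lemma 4.1 follows from it. The proof of Lemma 2.3 applies once $\rho$ is small in terms of $\kappa$. This omits only finitely many pieces with $r\ge\omega$, and they affect only the constant. Thus the pieces with $r\ge\omega$ contribute $O(\lambda^{-1/p})$, with $N$ independent of $p$.

\medskip
\noindent{\it The remaining strips.} What is left of the cell is the union of the very thin strips
\[
Z_\rho=\{\rho\le x<2\rho,\ 0<y-\gamma(x)<\omega(\rho)\}.
\]
As in section 5 of [G2], we use a slightly tilted direction and the level sets of a second derivative. We claim that there are an integer $2\le k\le p_0$ and a vector $v=(\theta,1)$, with $|\theta\gamma'|\le1/2$ near $0$, such that $(\partial_v^ks)(x,\gamma(x))$ is not flat.

Suppose not, and let $k_0=\lfloor p_0\rfloor$. Since $\partial_v^ks$ is a polynomial in $\theta$, every partial derivative of $s$ of order $2,\dots,k_0$ is then flat along $\gamma$. Integrating along $\gamma$ from the origin shows that $\nabla s$ and $s$ are flat along it too. By Taylor's theorem, for each $L\ge1$ we have $|s|\lesssim_L\rho^{L(k_0+1)}$ on the set $\rho\le x\le2\rho$, $|y-\gamma(x)|\le\rho^L$. This set has $\mu$-measure $\sim\rho^{L+1-\beta}$, so $gL(k_0+1)\le L+1-\beta$. Letting $L\to\infty$ gives $1/g\ge k_0+1>p_0$, which is false. The claim follows.

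Because $\omega$ is smaller than any power of $\rho$, we conclude that $|\partial_v^ks|\gtrsim\rho^C$ on $Z_\rho$ for small $\rho$. Here and below $C$ denotes various constants. Each line parallel to $v$ meets $Z_\rho$ in an interval of length $O(\omega)$, since $y-\gamma(x)$ increases along it at rate at least $1/2$. We will show that the part $\sigma_\rho$ of $\sigma$ over $Z_\rho$ satisfies
\[
\|\sigma_\rho\|_{p,\lambda}\lesssim\rho^{-C}\omega^{1-k/p}\lambda^{-1/p}. \tag{5.1}
\]
Since $p>p_0\ge k$, this is summable over $\rho$, and it completes the proof.

If $k=2$, then $\sigma_\rho$ has mass $O(\rho^{-C}\omega)$. Lemma 3.1a) in the direction $v$ bounds its Fourier transform on $\Gamma$ by $O(\rho^{-C}|\xi|^{-1/2})$. So (5.1) follows from Lemma 3.2.

If $k\ge3$, split $Z_\rho$, up to a null set, into the sets where $h\le|\partial_v^2s|<2h$, with $h$ dyadic. By Rolle's theorem, such a set meets each line parallel to $v$ in boundedly many intervals. By Lemma 3.1, the corresponding part of $\sigma_\rho$ has mass $O(\rho^{-C}\min(\omega,h^{1/(k-2)}))$, and its Fourier transform on $\Gamma$ is $O(\rho^{-C}(|\xi|h)^{-1/2})$. Lemma 3.2 now gives
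\[
\|\sigma_\rho\|_{p,\lambda}\lesssim\rho^{-C}\lambda^{-1/p}\sum_hh^{-1/p}\min\big(\omega,h^{1/(k-2)}\big)^{1-2/p}.
\]
As $p>k$, the terms decay geometrically on both sides of $h=\omega^{k-2}$. The sum is therefore $O(\omega^{1-k/p})$, which proves (5.1). \qed

\section{References}
\setlength{\parskip}{0.3em}

\noindent[AGuV] V. Arnold, S. Gusein-Zade, A. Varchenko, {\it Singularities of differentiable maps, Volume II}, Birkh\"auser, 1988.

\noindent[B] J. Bourgain, {\it Averages in the plane over convex curves and maximal operators}, J. Anal. Math. {\bf 47} (1986), 69--85.

\noindent[BuLMW] S. Buschenhenke, W. Li, D. M\"uller, H. Wang, {\it $L^p$-estimates for maximal averages along mixed homogeneous hypersurfaces in $\R^3$}, arXiv:2608.22012.

\noindent[Ca] E. Casas-Alvero, {\it Singularities of plane curves}, London Math. Soc. Lecture Note Series 276, Cambridge University Press, 2000.

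\noindent[C] M. Christ, {\it Hilbert transforms along curves. I. Nilpotent groups}, Ann. of Math. (2) {\bf 122} (1985), 575--596.

\noindent[G1] M. Greenblatt, {\it $L^p$ boundedness of maximal averages over hypersurfaces in $\R^3$}, Trans. Amer. Math. Soc. {\bf 365} (2013), 1875--1900.

\noindent[G2] M. Greenblatt, {\it Smooth and singular maximal averages over 2D hypersurfaces and associated Radon transforms}, arXiv:1703.00637.

\noindent[G3] M. Greenblatt, {\it Fourier decay and $L^p$ Sobolev smoothing for weighted hypersurface measures in $\R^3$}, arXiv:2606.30446.

\noindent[IKeM] I. Ikromov, M. Kempe, D. M\"uller, {\it Estimates for maximal functions associated with hypersurfaces in $\R^3$ and related problems of harmonic analysis}, Acta Math. {\bf 204} (2010), 151--271.

\noindent[IoSa] A. Iosevich, E. Sawyer, {\it Maximal averages over surfaces}, Adv. Math. {\bf 132} (1997), 46--119.

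\noindent[O] S. Oh, {\it Maximal estimates for averages over degenerate hypersurfaces}, arXiv:2501.00858.

\noindent[PS] D. H. Phong, E. M. Stein, {\it The Newton polyhedron and oscillatory integral operators}, Acta Math. {\bf 179} (1997), 105--152.

\noindent[Ry] V. Rychkov, {\it Sharp $L^2$ bounds for oscillatory integral operators with $C^\infty$ phases}, Math. Z. {\bf 236} (2001), 461--489.

\noindent[SoS] C. Sogge, E. M. Stein, {\it Averages of functions over hypersurfaces in $\R^n$}, Invent. Math. {\bf 82} (1985), 543--556.

\noindent[S1] E. M. Stein, {\it Maximal functions. I. Spherical means}, Proc. Nat. Acad. Sci. U.S.A. {\bf 73} (1976), 2174--2175.

\noindent[S2] E. M. Stein, {\it Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\end{document}
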